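# Reconstructing a multiset from its subset sums in an arbitrary abelian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glaudo and Kravitz determined when two multisets in an abelian group without 2-torsion have the same subset sums. We remove the hypothesis on the group. Each element of even order gives a family of moves that preserve subset sums. Two multisets have the same subset sums exactly when their difference is a rational combination of the old and new moves and they satisfy explicit counting and congruence conditions. We also show that the old moves alone suffice, in every abelian group, for a $k$-element multiset whose elements of even order have order at least $Ck^2\log\log(k+2)$. The exponent 2 is optimal. Finally, moves of bounded size suffice in the groups $(\mathbb Z/n)^r$ if and only if $n$ is odd or $n=2$. For all other $n$, equality of subset sums is coNP-complete.

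## 1. Introduction

### 1.1. Known results

All multisets are finite, and unions add multiplicities. For a multiset $A$ in an abelian group $G$, let $\mathrm{FS}(A)$ be the multiset of its $2^{|A|}$ subset sums. Write $A\sim B$ if $\mathrm{FS}(A)$ is a translate of $\mathrm{FS}(B)$. We identify finitely supported functions on $G$ with elements of the group ring $\mathbb Q[G]$, whose basis elements are written $[g]$. Put
$$\mu_A=\sum_{a\in A}[a],\qquad \mu=\mu_A-\mu_B,\qquad \sigma(x)=\mu(x)+\mu(-x).$$

Two kinds of moves are known to preserve $\mathrm{FS}$ up to translation.

* A **flip** replaces $g$ by $-g$.
* A **cycle move** replaces $\{g,2g,\dots,2^{d-1}g\}$ by $\{g',2g',\dots,2^{d-1}g'\}$. Here $g,g'$ generate the same cyclic group of odd order $n\ge3$, and $d\geq 1$ is least with $2^d\equiv\pm1\pmod n$.

The *vector* of a move $E\to E'$ is $\mu_E-\mu_{E'}$.

Ciprietti and Glaudo [CG] determined the groups in which $\mathrm{FS}(A)$ determines $A$ up to flipping a zero-sum subset. Glaudo and Kravitz then proved the following.

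**Theorem GK** [GK]. *If $G$ has no element of order 2, the following are equivalent:*

1. *$A\sim B$;*
2. *$\sigma(2x)=\sigma(x)$ for all $x$, and $\mu$ sums to zero over every subgroup;*
3. *$B$ is obtained from $A$ by flips and cycle moves.*

*Moreover, $\mathrm{FS}(A)=\mathrm{FS}(B)$ if and only if $A\sim B$ and $\sum A=\sum B$.*

They also note that in $(\mathbb Z/2)^r$ one has $\mathrm{FS}(A)=\mathrm{FS}(B)$ exactly when $A$ and $B$ have the same size and span. They leave general groups with 2-torsion open, remarking that their techniques break down and that the answer should have a different shape. To my knowledge these are the best previous results; see also the recent discussion in [Bh].

### 1.2. The classification

"Even order" always means finite even order. Let $\lambda$ be the multiplicative function that agrees with the Möbius function on odd numbers and has $\lambda(2^i)=2^{i-1}$ for $i\ge1$. For $a\in G$ of even order $n$ and any $g\in G$, put
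$$\rho(a,g)=\sum_{j\mid n/2}\ \sum_{i=0}^{n/j-1}(-1)^i\lambda(j)\,[\,j(g+ia)\,].$$
Collect the positive and the negative terms of this double sum, without cancelling, into multisets $R^+(a,g)$ and $R^-(a,g)$. The **pivot move** with pivot $a$ is
$$\{a\}\cup R^+(a,g)\ \longleftrightarrow\ \{a\}\cup R^-(a,g).$$
It preserves $\mathrm{FS}$ exactly (Corollary 3). For $n=2,4,6$ it reads
$$\begin{aligned}
\{a,g\}&\leftrightarrow\{a,g+a\},\\
\{a,g,g+2a,2g\}&\leftrightarrow\{a,g+a,g+3a,2g+2a\},\\
\{a,g,g+2a,g+4a,3g+3a\}&\leftrightarrow\{a,g+a,g+3a,g+5a,3g\}.
\end{aligned}$$

To decide whether $\mathrm{FS}(A)=\mathrm{FS}(B)+s$, we may replace $G$ by the subgroup generated by $A$, $B$ and $s$. So let $G$ be finitely generated, with torsion subgroup $T$, and put $N=2|T|$. Fix a homomorphism $h:G\to\mathbb R$ with kernel $T$, called the *height*. Let $A_T$ and $A_-$ be the parts of $A$ of zero and negative height, and likewise for $B$.

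For a function $f$ on $G$, define
$$(\mathcal Ef)(x)=\sum_{j\mid N^\infty}\frac{(-1)^{j-1}}{j}\sum_{jy=x}f(y),$$
where $j\mid N^\infty$ means that $j\ge1$ and every prime factor of $j$ divides $N$. Define weights by
$$w(1)=2,\qquad w(2)=0,\qquad w(2p^i)=p^{1/\varphi(2p^i)}\quad(p\text{ prime},\ i\ge1),$$
and $w(d)=1$ for all other $d$. Consider the following conditions.

**(M)** $\mu$ is a rational combination of flip vectors, cycle vectors, and vectors $\rho(a,g)$ with $a\in A$ of even order and $g\in G$.

**(L)** $\mathcal E\sigma=\sum_a f_a$, summed over the $a\in A$ of even order, for some functions $f_a:G\to\mathbb Q$ with $f_a(x+a)=-f_a(x)$.

**(W)** For every character $\chi$ of $T$,
$$\prod_{a\in A_T}w(\operatorname{ord}\chi(a))=\prod_{b\in B_T}w(\operatorname{ord}\chi(b)).$$

**(P)** The element $s_0=s+\sum B_--\sum A_-$ lies in $T$. For every character $\chi$ of $T$ that avoids the value $-1$ on $A_T\cup B_T$,
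$$\tfrac12\sum_{x\in T}\mu(x)\arg\chi(x)\equiv\arg\chi(s_0)\pmod{2\pi},\qquad \arg\in(-\pi,\pi].$$

If $G$ is infinite, we allow infinite combinations in (M). They make sense pointwise, since each element of $G$ occurs in only finitely many of the listed vectors.

**Theorem A.** *For any multisets $A,B$ in a finitely generated abelian group $G$ and any $s\in G$, the following are equivalent:*

1. *$\mathrm{FS}(A)=\mathrm{FS}(B)+s$;*
2. *(L), (W) and (P) hold;*
3. *(M), (W) and (P) hold.*

*Moreover, (M) and (W) together are equivalent to $A\cup A\sim B\cup B$.*

Conditions (L), (W) and (P) generalize, respectively, the doubling, subgroup and sum conditions in Theorem GK. None of the three can be omitted (§4).

The theorem also identifies the "different shape" predicted in [GK]. By (W), the same set $X$ of characters avoids $-1$ on $A_T$ and on $B_T$. Once $X$ is fixed, the conditions are linear equations and congruences in $\mu$. For (W), these come from comparing the exponents of each prime.

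### 1.3. When the old moves suffice

Let $\delta(A)=\sum_H 1/|H|$, where $H$ runs over the distinct subgroups $\langle a\rangle$ with $a\in A$ of even order.

**Theorem B.** *There is an absolute constant $c>0$ with the following property. Let $A$ be a multiset of size $k\ge1$ in any abelian group, and suppose that*
$$\delta(A)\le \frac{c}{k\log\log(k+2)}.$$
*Then $A\sim B$ if and only if $B$ is obtained from $A$ by flips and cycle moves. In particular, this holds if every element of $A$ of even order has order at least $c^{-1}k^2\log\log(k+2)$.*

*For arbitrarily large $k$, the conclusion fails for some $A$ whose torsion elements all have order $\gg k^2$. For arbitrarily large $k$, it also fails for some $A$ in a cyclic group with $\delta(A)\ll 1/(k\sqrt{\log\log k})$.*

The equivalence of (1) and (3) in Theorem GK is contained in the case $\delta(A)=0$. I do not close the gap of $\sqrt{\log\log k}$ between the two bounds on $\delta(A)$.

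### 1.4. Why the general answer has this form

Theorem A uses combinations of moves rather than sequences of moves, and it quantifies over characters. The last theorem shows that a description as simple as Theorem GK is impossible in general. An *$\ell$-replacement* replaces a submultiset $E$ with $|E|\le\ell$ by any $E'\sim E$.

**Theorem C.** *Fix $n\ge2$, and consider the groups $(\mathbb Z/n)^r$ with $r$ variable.*

1. *If $n$ is odd or $n=2$, then $n$-replacements generate $\sim$, and $\mathrm{FS}(A)=\mathrm{FS}(B)$ can be decided from $A,B$ in polynomial time.*
2. *If $n\ge4$ is even, deciding $\mathrm{FS}(A)=\mathrm{FS}(B)$ is coNP-complete. Moreover, for some $c_n>0$ there are arbitrarily large $A,B$ with $\mathrm{FS}(A)=\mathrm{FS}(B)$ that are not connected by $c_n|A|$-replacements.*

**Sources of ideas.** The Fourier reformulation and the use of an ordering for elements of infinite order follow [CG, GK]. The use of $L(1,\theta)\neq0$ in Lemma 4 is the classical method of Franz [F] and Bass [Ba]. Euler factors and inertia averages like those in §5 occur in Sinnott's work [Si]. Inequality (2) is a form of the uncertainty principle [DS]. The link between products of binomials and coset covers, used in §6, appears in [Sz].

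## 2. Notation

In §§2–4, $G$ is finitely generated. Put
$$P_A=\prod_{a\in A}(1+[a])=\mu_{\mathrm{FS}(A)},\qquad \Gamma=(\mathbb Z/N)^\times.$$
Characters of $T$ extend linearly to $\mathbb Q[T]$. This ring is a product of fields. Hence $u\in\mathbb Q[T]$ is a multiple of $v\in\mathbb Q[T]$ if and only if every character that kills $v$ kills $u$.

Let $\mathcal F$ be the $\mathbb Q[G]$-module of all functions $G\to\mathbb Q$. Write $\mathcal F=\mathbb Q[T]\oplus\mathcal F'$, where $\mathcal F'$ consists of the functions vanishing on $T$. Write $f_T$ for the restriction of $f$ to $T$. For $j\ne0$ put
$$(D_jf)(x)=\sum_{jy=x}f(y).$$
These operators preserve both summands. They satisfy $D_iD_j=D_{ij}$, and $D_j(uf)=D_j(u)D_j(f)$ for $u\in\mathbb Q[G]$.

For $x\notin T$, only finitely many pairs $(j,y)$ satisfy $jy=x$. So every rational series $\sum_{j\ge1} c_jD_j$ acts on $\mathcal F'$, and such series multiply like Dirichlet series. On $\mathbb Q[T]$, no $D_j$ increases the $\ell^1$ norm. Thus $1-D_p/p$ is invertible on $\mathcal F$, with inverse given by the geometric series, and
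$$\mathcal E=(1-D_2)\prod_{p\mid N}(1-D_p/p)^{-1}.\tag{1}$$

Let $T_o$ be the subgroup of elements of odd order. Let $\pi$ be the ring endomorphism of $\mathbb Q[T]$ induced by the projection $T\to T_o$. It equals a positive power of $D_2$.

For $a$ of even order $n$, put
$$\epsilon_a=\sum_{i=0}^{n-1}(-1)^i[ia],\qquad I_a=\epsilon_a\mathcal F=\{f: f(x+a)=-f(x)\text{ for all }x\}.$$
Then $\chi(\epsilon_a/n)$ is $1$ if $\chi(a)=-1$ and $0$ otherwise. Also $D_u\epsilon_a=\epsilon_a$ when $\gcd(u,n)=1$.

Given $A$, let $X$ be the set of characters of $T$ that avoid $-1$ on $A_T$, and let
$$e=\prod_{a\in A\text{ of even order}}\Big(1-\frac{\epsilon_a}{\operatorname{ord}a}\Big).$$
Then $\chi(e)=1_X(\chi)$, so $e$ and $P_{A_T}$ generate the same ideal of $\mathbb Q[T]$. Multiplication by $e$ commutes with $D_u$ when $\gcd(u,N)=1$. Since $e\epsilon_a=0$ and $1-e\in\sum_a\epsilon_a\mathbb Q[T]$, we have $\sum_aI_a=\{f:ef=0\}$. Hence
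$$\text{(L)}\iff e\,\mathcal E\sigma=0.$$

## 3. The main lemmas

Let $\mathcal R_a\subseteq\mathcal F$ be the space of all rational combinations, possibly infinite, of the vectors $\rho(a,g)$ with $g\in G$.

**Lemma 1.** *We have $\mathcal E\mathcal R_a=I_a$ and $D_{-1}\mathcal R_a=\mathcal R_a$. Also $\pi(\omega_T)=0$ for all $\omega\in\mathcal R_a$.*

*Proof.* Write $n=\operatorname{ord}a=2^\kappa m$ with $m$ odd. For $j\mid n/2$ we have $D_j\epsilon_a=j\epsilon_{ja}$. Hence $\rho(a,g)=\Lambda([g]\epsilon_a)$ and $\mathcal R_a=\Lambda I_a$, where
$$\Lambda=\sum_{j\mid n/2}\frac{\lambda(j)}jD_j=\Big(1+\frac12\sum_{i=1}^{\kappa-1}D_2^i\Big)\prod_{p\mid m}(1-D_p/p).$$

Any homomorphism sending $a$ to an element of odd order kills $\epsilon_a$. Thus $D_2^\kappa I_a=0$ and $\pi\epsilon_a=0$. The latter gives the last assertion. The second assertion follows from $D_{-1}I_a=I_a$.

Finally,
$$(1-D_2)\Big(1+\frac12\sum_{i=1}^{\kappa-1}D_2^i\Big)=1-\frac{D_2}2-\frac{D_2^\kappa}2.$$
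By (1), $\mathcal E\Lambda$ therefore acts on $I_a$ as $\prod_{p\mid N,\,p\nmid n}(1-D_p/p)^{-1}$. Each factor is invertible and commutes with multiplication by $\epsilon_a$, so it maps $I_a$ onto itself. ∎

**Lemma 2.** *Let $C,C'$ be multisets of elements of positive height. Then $eP_C=eP_{C'}$ if and only if $e\,\mathcal E(\mu_C-\mu_{C'})=0$.*

*Proof.* Work in the ring of formal sums supported on $\{h\ge0\}$ that have finitely many terms below each height. With $\nu=\mu_C-\mu_{C'}$,
$$y:=\log(P_C/P_{C'})=\sum_{j\ge1}\frac{(-1)^{j-1}}jD_j\nu=\mathcal U\mathcal E\nu,\qquad \mathcal U=\sum_{\substack{l\ge1\\ \gcd(l,N)=1}}\frac{D_l}l.$$
The difference $P_C-P_{C'}=P_{C'}(\exp y-1)$ is a unit times $y$. So $eP_C=eP_{C'}$ if and only if $ey=0$. The operator $\mathcal U$ is invertible on $\mathcal F'$ and commutes with $e$, which proves the lemma. ∎

**Corollary 3.** *Pivot moves preserve $\mathrm{FS}$.*

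*Proof.* By taking homomorphic images, it suffices to treat $G=\mathbb Z/n\times\mathbb Z$ with $a=(1,0)$ and $g=(0,1)$. Take $h(g)=1$ and $e=1-\epsilon_a/n$. Lemma 1 gives $e\mathcal E\rho(a,g)=0$, so $eP_{R^+}=eP_{R^-}$ by Lemma 2. Multiply by $1+[a]$ and use $(1+[a])e=1+[a]$. ∎

**Lemma 4.** *We have $|\chi(P_{A_T})|=|\chi(P_{B_T})|$ for every character $\chi$ of $T$ if and only if (W) holds and $e\,\mathcal E\sigma_T=0$.*

*Proof.* The standard values of cyclotomic polynomials give $w(d)=|\Phi_d(-1)|^{1/\varphi(d)}$. So the left side of (W) is the geometric mean of $|\chi^u(P_{A_T})|$ over $u\in\Gamma$, and similarly for the right side. Both statements in the lemma therefore imply (W), and we assume it.

For $\chi\notin X$, both $\chi(P_{A_T})$ and $\chi(P_{B_T})$ vanish. Fix $\chi\in X$. Then $\chi^u$ avoids $-1$ on $A_T\cup B_T$ for all $u\in\Gamma$. By (W), the function
$$F(u)=2\log\left|\frac{\chi^u(P_{A_T})}{\chi^u(P_{B_T})}\right|=\sum_{x\in\operatorname{supp}\sigma_T}\sigma(x)\log(1+\chi^u(x))$$
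has mean zero on $\Gamma$. Put $E(u)=\chi^u(\mathcal E\sigma_T)$. It suffices to prove that $F=0$ if and only if $E=0$.

For $t>1$ define
$$F_t(u)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j^t}\chi^{uj}(\sigma_T),\qquad E_t(u)=\sum_{j\mid N^\infty}\frac{(-1)^{j-1}}{j^t}\chi^{uj}(\sigma_T).$$
As $t\downarrow1$, we have $E_t\to E$ by absolute convergence. We have $F_t\to F$ by Abel's theorem for Dirichlet series, since the series for $\log(1+z)$ converges when $|z|=1$ and $z\ne-1$.

Since $N$ is even, $F_t(u)=\sum_{\gcd(l,N)=1}l^{-t}E_t(ul)$. For a Dirichlet character $\theta$ modulo $N$, write $\widehat F(\theta)=\sum_{u\in\Gamma}\overline{\theta(u)}F(u)$. Then
$$\widehat F_t(\theta)=L(t,\theta)\,\widehat E_t(\theta).$$
For principal $\theta$, the pole at $t=1$ forces $\widehat E(\theta)=0$, and we already know that $\widehat F(\theta)=0$. For nonprincipal $\theta$, we get $\widehat F(\theta)=L(1,\theta)\widehat E(\theta)$, and $L(1,\theta)\ne0$ by Dirichlet's theorem. ∎

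**Lemma 5.** *Assume (L) and (W), and put $\tau=\pi\sigma_T$. Then $\sigma-\tau\in\sum_a\mathcal R_a$, summed over the $a\in A$ of even order. Also $D_2\tau=D_{-1}\tau=\tau$, and $\tau$ sums to zero over the generators of each cyclic subgroup of $T_o$.*

*Proof.* By Lemma 1 there is $\omega\in\sum_a\mathcal R_a$ with $\mathcal E\omega=\mathcal E\sigma$. By (1), $\sigma-\omega$ is fixed by $D_2$, and hence by all its powers. An element outside $T$ is not divisible by arbitrarily large powers of 2, so $\sigma-\omega$ is supported on $T$. Therefore $\sigma-\omega=\pi(\sigma_T-\omega_T)=\tau$. Also $D_{-1}\tau=\tau$ because $D_{-1}\sigma=\sigma$.

Let $\bar\tau$ be the average of $D_u\tau$ over $u\in\Gamma$. The last assertion says that $\bar\tau=0$. For a character $\chi$ of odd order $d$, (W) says that $\mu$ sums to zero over $\ker\chi$. The same then holds for $\tau$ and $\bar\tau$, so
$$\sum_{j=1}^d\chi^j(\bar\tau)=0.$$
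The terms with $\gcd(j,d)=1$ all equal $\chi(\bar\tau)$. Induction on $d$ gives $\chi(\bar\tau)=0$ for all characters of odd order. Since $\bar\tau$ is supported on $T_o$, it vanishes. ∎

## 4. Proof of Theorem A

**Statements 1 and 2 are equivalent.** Obtain $A^+$ from $A\setminus A_T$ by flipping the elements of $A_-$, and define $B^+$ likewise. Since $1+[a]=[a](1+[-a])$, statement 1 is equivalent to
$$P_{A_T}P_{A^+}=[s_0]P_{B_T}P_{B^+}.$$
The parts of least height on the two sides are $P_{A_T}$ and $[s_0]P_{B_T}$. Since $P_{A_T}$ and $e$ generate the same ideal, the identity is equivalent to the three statements
$$s_0\in T,\qquad P_{A_T}=[s_0]P_{B_T},\qquad eP_{A^+}=eP_{B^+}.$$

For $|z|=1$ we have $1+z=|1+z|\exp(\frac i2\arg z)$. Compare the moduli and arguments of character values. By Lemma 4, the first two statements together are equivalent to (W), (P) and $e\mathcal E\sigma_T=0$.

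The function $\mu_{A^+}-\mu_{B^+}$ is the restriction of $\sigma$ to $\{h>0\}$, and $e\mathcal E$ preserves the sign of the height. By Lemma 2, the third statement says that $e\mathcal E\sigma$ vanishes on $\{h>0\}$. Since $e\mathcal E\sigma$ is an even function, this means that it vanishes off $T$. This proves the equivalence.

**(L) and (W) imply (M).** Let $\tau$ be as in Lemma 5, so $\tau(0)=0$. Consider the generators of a cyclic group of odd order at least 3. Their orbits under doubling and negation are the sets $\pm\{g,2g,\dots,2^{d-1}g\}$, all of size $2d$. The function $\tau$ is constant on each orbit, and these constants sum to zero. Hence $\tau$ is a combination of vectors $v+D_{-1}v$ with $v$ a cycle vector. Each $D_{-1}v$ is also a cycle vector. Now (M) follows from
$$\mu=\tfrac12(\mu-D_{-1}\mu)+\tfrac12\tau+\tfrac12(\sigma-\tau).$$

**(M) implies (L).** We have $\sigma=(1+D_{-1})\mu$. The operator $1+D_{-1}$ kills flip vectors and preserves each $\mathcal R_a$. It sends cycle vectors to vectors fixed by $D_2$, which $\mathcal E$ kills. So $\mathcal E\sigma\in\sum_aI_a$ by Lemma 1.

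**The last assertion.** Replacing $A,B$ by $A\cup A,B\cup B$ does not affect (M) or (W). The doubled pair always satisfies (P) for the shift $s$ with $s_0=\sum A_T-\sum B_T$. ∎

**Each condition is needed.**

* In $\mathbb Z/5$, take $A=\{1,-1\}$, $B=\{2,-2\}$ and $s=0$. Then (W) and (P) hold. But $D_2\sigma=-\sigma\neq0$, so (L) and (M) fail.
* In $\mathbb Z/4$, take $A=\{0,0,1\}$, $B=\{1,1,3\}$ and $s=0$. Then $\mu=\rho(1,0)$, so (M) holds, and so does (P). But (W) fails at a faithful character.
* In $\mathbb Z/2\times(\mathbb Z/3)^2$ with standard generators $t,x,y$, take $A=\{t+x,t+x,t+y,y\}$ and $B=\{t+x,x,t+y,t+y\}$. If $\chi(t)=1$, then $\chi(P_A)=\chi(P_B)\ne0$, so any shift must lie in $\langle t\rangle$. If $\chi(t)=-1$, both values vanish unless $\chi(x),\chi(y)\ne1$. In that case their ratio is $1$ if $\chi(x)=\chi(y)$ and $-1$ otherwise. Thus $P_A^2=P_B^2$, so (M) and (W) hold, but no shift works.

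## 5. Proof of Theorem B

Flips and cycle moves preserve $\mathrm{FS}$ up to translation in every group. Conversely, suppose $A\sim B$. We may assume that $G$ is finitely generated, so (L) and (W) hold. The function $\sigma$ is integer-valued, with $\|\sigma\|_1\le4k$. Write $\delta=\delta(A)$.

For $a$ of even order, the set $\{\chi:\chi(a)=-1\}$ depends only on $\langle a\rangle$ and has density $1/\operatorname{ord}a$ in $\widehat T$. Let $\mathbb E_a$ denote the average over this set. If $f\in\mathbb Q[T]$ and $ef=0$, then $\chi(f)=0$ on $X$. Fourier inversion then gives
$$\|f\|_\infty\le\delta\,\max_a\mathbb E_a|\chi(f)|.\tag{2}$$
The maximum is over the $a\in A$ of even order, and is read as $0$ if there are none.

### Step 1: $\sigma$ vanishes off $T$

Otherwise, choose $g\in\operatorname{supp}\sigma$ of least positive height. Then $\mathcal E\sigma=\sigma$ on $g+T$. So the function $f(x)=\sigma(g+x)$ on $T$ satisfies $ef=0$. By (2), $1\le4k\delta$, a contradiction when $c$ is small.

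### Step 2: $\sigma$ vanishes on elements of even order

Suppose that the restriction $\sigma_1$ of $\sigma$ to these elements is nonzero. Let $n$ be the largest order in its support. Write $x_p\in T_p$ for the $p$-primary component of $x\in T$.

**Isolating an element.** At most $4k$ elements of $\operatorname{supp}\sigma_1$ have order $n$. Among them, some element $g$ is determined by its components $g_p$, $p\in S$, for a set $S$ of at most $\log_2(4k)$ prime divisors of $n$. Indeed, while several candidates remain, choose a prime at which their components are not all equal, and keep a smallest class. This at least halves the number of candidates.

Add the prime 2 to $S$. Let $Q$ be the set of the remaining prime divisors of $n$.

**A test function.** Let $p\mid N$ with $p\notin S$. On $\mathbb Q[T]$, factor $D_p=V_pF_p$, where $V_p$ multiplies the $p$-component of an element by $p$, and $F_p$ multiplies all other components by $p$. Note that $F_p=D_u$ for some $u\in\Gamma$.

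Let $\mathrm{Av}_{p,i}$ be the average of $D_u$ over those $u\in\Gamma$ that are $1$ modulo both $p^i$ and the prime-to-$p$ part of $N$. With $j=j(p)$ the exponent of $p$ in $n$, put
$$K_p=\begin{cases}\mathrm{Av}_{p,j}-\mathrm{Av}_{p,j-1},&p\in Q,\\ \mathrm{Av}_{p,0}\,(1-F_p/p),&p\nmid n,\end{cases}\qquad J=\prod_{p\mid N,\ p\notin S}K_p(1-D_p/p)^{-1}.$$

Let $f=(\prod_pK_p)\mathcal E\sigma_T$. Each $K_p$ commutes with $e$, so $ef=0$. Lemma 5 gives $\mathcal E\pi\sigma_T=0$. Also $(1-\pi)\sigma_T=(1-\pi)\sigma_1$. Therefore
$$f=J\nu,\qquad \nu=(1-\pi)(1-D_2)\prod_{p\in S}(1-D_p/p)^{-1}\sigma_1.$$
Comparing $S$ with the first $|S|$ primes and using Mertens' estimate, we get
$$\|\nu\|_1\le16k\prod_{p\in S}(1-1/p)^{-1}\ll k\log\log(k+2).\tag{3}$$

**A lower bound for $f(g)$.** Expand the whole operator taking $\sigma_1$ to $f$ as an absolutely convergent series in the $D_l$. If $x\in\operatorname{supp}\sigma_1$ and $lx=g$, then $x$ has order $n$ and $\gcd(l,n)=1$. To compute $f(g)$, we may therefore discard all terms involving $\pi$ or some $D_p$ with $p\mid n$, and restrict to elements of order $n$.

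On those elements, $\mathrm{Av}_{p,j}$ is the identity, and $F_p=D_p$ for $p\nmid n$. The operator that remains is $\prod_{p\in Q}(1-\mathrm{Av}_{p,j-1})$. It does not change the components at primes in $S$, so only $x=g$ contributes. The group defining $\mathrm{Av}_{p,j-1}$ moves $g_p$ in an orbit of size $o_p\in\{p-1,p\}$. Hence
$$|f(g)|=|\sigma(g)|\prod_{p\in Q}\Big(1-\frac1{o_p}\Big)\ge\frac12\prod_{p\in Q}\Big(1-\frac1p\Big).\tag{4}$$
Here we used $\prod_{m\ge3}\frac{m(m-2)}{(m-1)^2}=\frac12$.

**An upper bound for character values.** We claim that for every $a$ of even order and every $x\in T$,
$$\mathbb E_a|\chi(J[x])|\le\prod_{p\in Q}(1-1/p).\tag{5}$$

Write $K_p(1-D_p/p)^{-1}=\sum_{i\ge0}F_p^iJ_{p,i}$, where $J_{p,i}$ acts only on the $p$-component. Explicitly:

* for $p\in Q$, we have $J_{p,i}=p^{-i}K_pV_p^i$;
* for $p\nmid n$, we have $J_{p,0}=\mathrm{Av}_{p,0}$ and $J_{p,i}=p^{-i}\mathrm{Av}_{p,0}(V_p^i-V_p^{i-1})$ for $i\ge1$.

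Under $\mathbb E_a$, the restrictions of $\chi$ to the groups $T_p$ are independent. For odd $p$, the restriction is uniform on the subgroup of characters trivial on $a_p$. So $z=\chi(x_p)$ is uniform on the $p^v$-th roots of unity, for some $v\ge0$. This distribution is unchanged when $x$ is replaced by $ux$ with $u\in\Gamma$, and the operators $F_p$ make only such replacements. Also $\chi(J_{p,i}[x_p])$ is a function of $z$ alone. The triangle inequality and independence give
$$\mathbb E_a|\chi(J[x])|\le\prod_{p\mid N,\ p\notin S}\beta_p,\qquad \beta_p=\sum_{i\ge0}\mathbb E_a|\chi(J_{p,i}[x_p])|.$$

Let $\zeta$ be a root of unity of $p$-power order. The average of $\zeta^u$ corresponding to $\mathrm{Av}_{p,0}$ is $1$, $-1/(p-1)$ or $0$, according as $\zeta$ has order $1$, $p$ or more than $p$. For $i\ge1$, the average corresponding to $\mathrm{Av}_{p,i}$ is $\zeta$ if $\zeta^{p^i}=1$, and $0$ otherwise.

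Suppose $p\nmid n$. Then $\sum_i|\chi(J_{p,i}[x_p])|=1$ if $z=1$. If $z$ has order $p^b>1$, only $i=b-1$ and $i=b$ contribute, and the sum is $2/\varphi(p^b)\le1$. So $\beta_p\le1$.

Suppose $p\in Q$. Then $K_p$ gives the value $0$ unless $\zeta$ has order exactly $p^j$. In that case it gives $\zeta$ if $j\ge2$, and $\zeta+1/(p-1)$ if $j=1$. The mean square modulus over primitive $p^j$-th roots is $1$ or $1-(p-1)^{-2}$ respectively, so the mean modulus is at most 1. Thus $\beta_p=0$ if $v<j$. Otherwise
$$\beta_p\le\sum_{i=0}^{v-j}p^{-i}\Pr(\operatorname{ord}z=p^{j+i})=\frac{v-j+1}{p^{v-j}}\Big(1-\frac1p\Big)\le1-\frac1p.$$
This proves (5).

Combining (2), (4) and (5) gives $\frac12\le\delta\|\nu\|_1$. By (3), this is a contradiction when $c$ is small.

### Step 3: conclusion

Now $\sigma$ is supported on $T_o$. So flips make the parts of $A$ and $B$ outside $T_o$ equal. Also $\sigma=\pi\sigma_T$. Every subgroup of $T_o$ is partitioned by the generator sets of its cyclic subgroups, so Lemma 5 shows that the parts of $A$ and $B$ in $T_o$ satisfy condition (2) of Theorem GK. The elementary implication (2)⇒(3) of that theorem completes the proof.

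### The two examples

Flips and cycle moves preserve, up to sign, the elements of even or infinite order. The following pairs have equal subset sums but differ in these elements.

**Orders $\gg k^2$.** Take odd primes $p<q<2p$ and $G=\mathbb Z/2q\times(\mathbb Z/p)^2\times\mathbb Z$. Let $a$ and $g$ generate the first and last factors. Let $v_0,\dots,v_p$ span the $p+1$ lines in $(\mathbb Z/p)^2$, and put $C=\{a+v_0,\dots,a+v_p\}$.

Every character of $T$ is trivial on some $v_i$. So each character with $\chi(a)=-1$ kills $P_C$, and $P_C$ is a multiple of $1+[a]$. By Corollary 3, the multisets
$$A=C\cup R^+(a,g),\qquad B=C\cup R^-(a,g)$$
have the same subset sums. Here $k=p+q+2$, and all torsion elements of $A$ have order $2pq\gg k^2$. But $g\in A$, while $\pm g\notin B$.

**Small $\delta$.** Let $Y$ be large, and let $m$ be the product of the primes $p\le Y$ with $p\equiv\pm1\pmod5$. In $\mathbb Z/10m$, let $t$ have order 2, let $g$ have order 5, and let $U$ be the set of elements of order $m$. Choose $a\in t+U$ and put $C(x)=(x+U)\cup(-x+U)$. Set
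$$A=\{a\}\cup C(g)\cup C(t+2g),\qquad B=\{a\}\cup C(2g)\cup C(t+g).$$

We check that $\chi(P_A)=\chi(P_B)$ for all $\chi$. This is clear if $\chi(t)=1$, if $\chi(g)=1$, or if $\chi(a)=-1$. Otherwise the values of $\chi$ on $U$ have some order $d>1$. For each of the four blocks $C(x)$, the number $z=-\chi(x)$ has order 5 or 10. Every divisor $j$ of $d$ is $\pm1$ modulo 10, so $|z^j-1|=|z-1|$. The Möbius product formula for $\Phi_d$ gives $|\Phi_d(z)|=1$. Hence each block contributes
$$\chi(P_{C(x)})=|\Phi_d(z)|^{2\varphi(m)/\varphi(d)}=1.$$

So $\mathrm{FS}(A)=\mathrm{FS}(B)$, although the elements of order $10m$ in $A$ and $B$ differ even up to sign. We have $k=4\varphi(m)+1$ and $\delta(A)=\frac1{2m}+\frac1{10m}$. Since $\log\log k\ll\log Y$, Mertens' theorem for arithmetic progressions gives
$$k\,\delta(A)\ll\frac{\varphi(m)}m\ll(\log Y)^{-1/2}\ll(\log\log k)^{-1/2}.\qquad∎$$

## 6. Proof of Theorem C

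**Part 1.** For odd $n$, apply Theorem GK. By Möbius inversion, its subgroup condition says that $\mu$ sums to zero over the generators of each cyclic subgroup. This need only be checked for the subgroups $\langle x\rangle$ with $x\in A\cup B$, which takes polynomial time.

For $n=2$, $\mathrm{FS}(A)$ is uniform on the span of $A$. So $A\sim B$ if and only if the sizes and spans agree. Gaussian elimination tests this. It also transforms $A$ into $B$ by moves $\{a,g\}\to\{a,g+a\}$.

**Part 2.** Let $n\ge4$ be even. If $t$ has order 2, then $P_{C\cup\{0\}}-P_{C\cup\{t\}}=(1-[t])P_C$. Hence
$$\mathrm{FS}(C\cup\{0\})=\mathrm{FS}(C\cup\{t\})\iff\text{every }\chi\text{ with }\chi(t)=-1\text{ takes the value }-1\text{ on }C.\tag{6}$$

*Complexity.* A character with $\chi(P_A)\ne\chi(P_B)$ certifies inequality. It can be checked in polynomial time by arithmetic in $\mathbb Z[x]/(\Phi_n)$. So the problem is in coNP.

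Given a graph on $\{1,\dots,r\}$, let $v_0,\dots,v_r$ be the standard basis of $(\mathbb Z/n)^{r+1}$. Put $t=(n/2)v_0$ and
$$C=\{t+v_i-v_j: ij\text{ is an edge},\ i<j\}.$$
A character with $\chi(t)=-1$ avoids $-1$ on $C$ exactly when $i\mapsto\chi(v_i)$ is a proper colouring by $n$-th roots of unity. So the equality in (6) holds exactly when the graph is not $n$-colourable. Since $n$-colourability is NP-complete for $n\ge3$ [GJ], the problem is coNP-complete.

*Large replacements are necessary.* Let $C$ consist of $m=\lceil2n\log n\rceil r$ independent uniform elements of $(\mathbb Z/n)^r$. A character of even order takes the value $-1$ at a uniform element with probability at least $1/n$. So the probability that some character of even order avoids $-1$ on $C$ is at most $n^r\exp(-m/n)\le n^{-r}$.

Put $\ell=\lfloor\eta r\rfloor$, where $\eta=\eta(n)>0$ is small. The probability that some $\ell$ elements of $C$ are linearly dependent modulo some prime dividing $n$ is at most $n\binom m\ell2^{\ell-r}$. This tends to zero as $r\to\infty$.

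For large $r$, choose $C$ avoiding both events. Then any $\ell$ of its elements are independent over $\mathbb Z/n$. Take $t$ of order 2, and put $A=C\cup\{0\}$ and $B=C\cup\{t\}$. By (6), $\mathrm{FS}(A)=\mathrm{FS}(B)$.

We show that an $\ell$-replacement can only change signs in $A$, or in any multiset obtained from $A$ by flips. A submultiset $E$ of size at most $\ell$ consists of independent elements $x_1,\dots,x_d$ and possibly one zero. So $\mathrm{FS}(E)$ is the cube $K=\{0,1\}^d\subseteq\langle x_1,\dots,x_d\rangle\cong(\mathbb Z/n)^d$, with constant multiplicity.

Let $E'\sim E$ and $b\in E'$. The multiset $\mathrm{FS}(E'\setminus\{b\})+b$ lies in both $\mathrm{FS}(E')$ and $\mathrm{FS}(E')+b$. Hence $|K\cap(K+b)|\ge|K|/2$. Since $n\ge3$, this forces $b\in\{0,\pm x_1,\dots,\pm x_d\}$. Each coordinate takes exactly two values on $\mathrm{FS}(E')$, so for each $i$ exactly one element of $E'$ equals $\pm x_i$. As $|E'|=|E|$, the multisets $E'$ and $E$ agree up to signs.

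Thus every multiset reachable from $A$ by $\ell$-replacements contains $0$, whereas $B$ does not. Finally, $|A|=m+1$, so $\ell\ge c_n|A|$ for a suitable $c_n>0$. ∎
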